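\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\UT}{UT}

\title{Upper tails for spanning subgraphs of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the probability that the number of copies of a spanning graph $H$ in $G_{n,p}$ exceeds its mean by a factor of $e^{\delta n}$. When $H$ is an $F$-factor, for any connected graph $F$ containing a cycle, we show that the logarithm of this probability has order $n^2p^{m_1(F)}\log(1/p)$ and is governed by a planting problem, provided that $p=o(1)$ is at least a polylogarithmic factor above $n^{-1/m_1(F)}$. We find the leading constant explicitly for clique factors, cycle factors, powers of Hamilton cycles, and tori. In all these cases, it is optimal to plant many disjoint cliques, which cover only a part of the vertex set when $\delta$ is small and all of it when $\delta$ is large. For clique factors, we determine the asymptotics for all $p=o(1)$ of larger order than the threshold, apart from one window that separates a Poisson regime from the localised one.
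\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $H$ be a graph of bounded degree on $n$ vertices and let $X$ be the number of its copies in the binomial random graph $G_{n,p}$. The densities at which $X$ becomes positive have been studied intensively, and in some cases the typical size of $X$ is known as well. Much less is known about the chance that $X$ is far larger than its mean. We have two families of graphs in mind.

\begin{example}[Factors]
Let $F$ be a connected graph with $r$ vertices, where $r$ divides $n$. An \emph{$F$-factor} consists of $n/r$ vertex-disjoint copies of $F$. Put
\[
m_1(F)=\max\big\{e_J/(v_J-1): J\subseteq F,\ v_J\ge 2\big\}.
\]
The graph $F$ is \emph{strictly $1$-balanced} if only $J=F$ attains this maximum. For such $F$, which include cliques and cycles, Johansson, Kahn, and Vu~\cite{JKV} proved that the threshold for an $F$-factor is $n^{-1/m_1(F)}(\log n)^{1/e_F}$.
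\end{example}

\begin{example}[Powers of cycles and tori]\label{ex:powers}
Fix $s\ge2$. The \emph{$s$th power of a Hamilton cycle} joins all pairs of vertices at distance at most $s$ along a cycle of length $n$. Its threshold is $n^{-1/s}$, see~\cite{KNP,Rio}. Another connected $2s$-regular graph is the \emph{torus} $(\mathbb Z/m\mathbb Z)^s$, where $n=m^s$.
\end{example}

Multiplying $p$ by a constant changes $\Ex[X]$ by a factor exponential in $n$, and $X$ need not be concentrated within a constant factor of its mean~\cite{Jan94,MR}. The natural large deviation event is therefore
\[
\UT(\delta)=\big\{X\ge e^{\delta n}\,\Ex[X]\big\},
\]
where $\delta>0$ is fixed. Throughout, $p\to0$ as $n\to\infty$.

For a \emph{fixed} graph $H$, the upper tail problem has a long history. Janson, Oleszkiewicz, and Ruci\'nski~\cite{JOR} determined the exponent up to a logarithmic factor. Sharp asymptotics came from the theory of nonlinear large deviations~\cite{BGLZ,CD,LZ} and from the method of seeds and cores of Harel, Mousset, and Samotij~\cite{HMS}, see also~\cite{BB,CHMS}. In most of the range covered by these works, the cheapest way to create extra copies is to plant one clique or a small set of vertices of linear degree.

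For spanning graphs, $X$ is a polynomial of degree $\Theta(n)$ in the edge indicators, and those results do not apply. Janson~\cite{Jan94} found the limiting distributions of the numbers of perfect matchings and Hamilton cycles, and Ferber, Montealegre, and Vu~\cite{FMV} proved tail bounds for them in dense random graphs. For these two graphs, Br\'egman's inequality~\cite{Bre} shows that, when $np\to\infty$, the event $\UT(\delta)$ requires a constant-factor excess of edges, at a cost of order $n^2p$. Morris and Riordan~\cite{MR} estimated the typical number of $K_r$-factors near the threshold, and Yan~\cite{Yan} found the order of the logarithm of the probability that there is none. We are not aware of any earlier result that gives even the order of $\log\Pr(\UT(\delta))$ for triangle factors or for squares of Hamilton cycles.

We determine this quantity asymptotically. For a graph $I\subseteq K_n$, let
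\[
R(I)=\frac{\Ex[X\mid I\subseteq G_{n,p}]}{\Ex[X]}
\qquad\text{and let}\qquad
\Phi(\delta)=\min\big\{e_I\log(1/p): R(I)\ge e^{\delta n}\big\}.
\]
We show that $\Phi(\delta)$, the cost of the cheapest planting, governs the upper tail. It is much smaller than $n^2p$. A single clique or a few vertices of large degree are of no use here, because a copy of $H$ passes through each vertex only once. Instead, one plants a large number of disjoint cliques.

\subsection{Factors in random graphs}

Our first result holds for every connected graph other than a tree.

\begin{theorem}\label{thm:general}
Let $F$ be a connected graph with $r$ vertices that contains a cycle, let $\gamma=m_1(F)$, and let $X$ count the $F$-factors in $G_{n,p}$. Fix $0<\eps<\delta$ and suppose that $n^{-1}(\log n)^{r-2}\ll p^\gamma\ll1$. Then $\Phi(\delta)=\Theta\big(n^2p^\gamma\log(1/p)\big)$ and, for all large $n$ divisible by $r$,
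\[
(1-\eps)\Phi(\delta-\eps)\le-\log\Pr\big(\UT(\delta)\big)\le(1+\eps)\Phi(\delta+\eps).
\]
\end{theorem}

To describe the leading constant, let $h(y)=-y\log y-(1-y)\log(1-y)$. For $r\in\{3,4,\dotsc\}\cup\{\infty\}$, put $\alpha=1-1/r$ and define
\begin{align*}
\psi_r(\beta,x,y)&=x\,h(y/x)-\alpha h(y)+\alpha y\log(\beta/x^2),\\
\varphi_r(\delta)&=\min\big\{\beta/2:\psi_r(\beta,x,y)\ge\delta\text{ for some }0<y\le x\le1\big\}.
\end{align*}
The meaning of these functions is as follows. Cover $xn$ vertices with disjoint cliques of order $\beta np^\gamma/x$, which takes about $\beta n^2p^\gamma/2$ edges. If $F$ is strictly $1$-balanced, then this creates about $e^{\psi_r(\beta,x,y)n}\,\Ex[X]$ factors whose planted copies of $F$ cover $yn$ vertices.

The minimum can be evaluated. Let $\theta_*\in(0,1)$ solve $1-\theta=e^{-2\alpha\theta}$, and let $y_\delta$ be the solution of $\alpha\big(2y+\log(1-y)\big)=\delta$ with $0<y\le\min\{1/2,\theta_*\}$, if there is one. Lemma~\ref{lem:rate} shows that
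\begin{equation}\label{eq:explicit}
\varphi_r(\delta)=\frac12\min\Big\{(e^{r\delta}-1)^{1/(r-1)},\ e^{2\theta_*}\theta_*^{1/\alpha-2}\,y_\delta(1-y_\delta)\Big\}.
\end{equation}
The first term is read as $e^\delta$ when $r=\infty$, and the second is omitted when $y_\delta$ does not exist. The first term corresponds to $x=1$ and gives the minimum for large $\delta$. The second corresponds to $x=y_\delta/\theta_*$ and gives the minimum for small $\delta$.

\begin{theorem}\label{thm:sharp}
In the setting of Theorem~\ref{thm:general}, suppose that $F$ is strictly $1$-balanced and either regular or Hamiltonian. Then
\[
\lim_{n\to\infty}\frac{-\log\Pr\big(\UT(\delta)\big)}{n^2p^\gamma\log(1/p)}=\varphi_r(\delta).
\]
If $F=K_r$, so that $\gamma=r/2$, it suffices to assume that $n^{-1}(\log n)^{1/(r-2)}\ll p^{r/2}\ll1$.
\end{theorem}

Thus the constant depends on $F$ only through its number of vertices. For triangle factors and $\delta\ge0.21$, it equals $\frac12\sqrt{e^{3\delta}-1}$. The range of $p$ for cliques is best possible, since the behaviour between this range and the threshold is different.

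\begin{theorem}\label{thm:poisson}
Fix $r\ge3$ and $\delta>0$, and let $X$ count the $K_r$-factors in $G_{n,p}$. Suppose that $n^{-1}(\log n)^{1/(r-1)}\ll p^{r/2}\ll n^{-1}(\log n)^{1/(r-2)}$. Then, with $z=e^{r\delta}$,
\[
\lim_{n\to\infty}\frac{-\log\Pr\big(\UT(\delta)\big)}{\binom nr p^{\binom r2}}=z\log z-z+1.
\]
\end{theorem}

\subsection{Connected spanning graphs}

Fix integers $d,g\ge3$. We consider $d$-regular graphs $H$ on $n$ vertices with the following properties.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Every edge lies on a cycle of length at most $g$.
\item\label{H2} More than $d$ edges leave every set of at least $2$ and at most $n/2$ vertices.
\item\label{H3} For every $L\ge1$, one can delete at most $gnL^{-1/g}$ edges so that all components of the remaining graph have at most $L$ vertices.
\end{enumerate}
For large $n$, the graphs of Example~\ref{ex:powers} have these properties with $d=2s$ and a suitable $g$.

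\begin{theorem}\label{thm:connected}
Let $H$ be a $d$-regular graph satisfying \ref{H1}--\ref{H3} and let $X$ count its copies in $G_{n,p}$. Fix $\delta>0$ and suppose that $n^{-1}\exp\big((\log\log n)^3\big)\le p^{d/2}\ll1$. Then
\[
\lim_{n\to\infty}\frac{-\log\Pr\big(\UT(\delta)\big)}{n^2p^{d/2}\log(1/p)}=\varphi_\infty(\delta).
\]
\end{theorem}

In particular, the square of a Hamilton cycle and the two-dimensional torus have the same rate, which is $\frac12e^\delta n^2p^2\log(1/p)$ when $\delta>1-\log2$.

\subsection{Organisation of the paper}

Section~\ref{sec:method} extends the seeds and cores of~\cite{HMS} to spanning graphs. A deviation of exponential size compensates for the linear degree of $X$ in the moment argument, and the resulting seeds automatically have small maximum degree. Section~\ref{sec:embed} proves the extremal estimates that identify the constant. Factors are treated in Section~\ref{sec:factors} and connected graphs in Section~\ref{sec:connected}. Theorem~\ref{thm:poisson} is proved in Section~\ref{sec:poisson}, and Section~\ref{sec:end} lists some open problems.

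\subsection{Notation}

We write $v_J$ and $e_J$ for the numbers of vertices and edges of $J$, and $\rk J$ for the number of edges in a maximal forest of $J$. Sums over $J\subseteq H$ range over sets of edges. We write $(m)_j=m(m-1)\dotsm(m-j+1)$ and set $0\log0=0$. The letter $\sigma$ denotes a bijection from $V(H)$ to $[n]$, uniformly random unless stated otherwise. Thus
\begin{equation}\label{eq:R}
R(I)=\Ex\big[p^{-|\sigma(H)\cap I|}\big]=\sum_{J\subseteq H}(1/p-1)^{e_J}\,\Pr\big(\sigma(J)\subseteq I\big).
\end{equation}
All inequalities are claimed only for large $n$.

\section{The main technical result: seeds and cores of small degree}\label{sec:method}

Let $H$ be any $n$-vertex graph with maximum degree at most a constant $d$. Fix constants $\gamma>1$, $g\ge3$, and $A>0$, and put
\[
k=np^\gamma,\qquad \lambda=A\log(1/p),\qquad \Delta=\lambda k.
\]
We assume that $p\to0$ and $k\to\infty$. Let $\rho=\rho(n)\in(0,1)$ satisfy
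\begin{equation}\label{eq:rho}
\rho\Delta\to\infty\qquad\text{and}\qquad\log(1/\rho)=o\big(\log(1/p)\big).
\end{equation}

\begin{definition}
Let $I\subseteq K_n$ have maximum degree at most $\Delta$. It is a \emph{$\delta$-seed} if $R(I)\ge e^{\delta n}$. An edge $uv$ of $I$ is \emph{rich} if, for some $2\le j<g$, there are at least $\rho\Delta^{j-1}$ paths of length $j$ from $u$ to $v$ in $I$. The graph $I$ is a \emph{core} if all its edges are rich. We write $I^*$ for the core obtained from $I$ by repeatedly deleting an edge that is not rich in the current graph.
\end{definition}

A cycle of $I$ is \emph{lost} if it is not contained in $I^*$. At most $n\Delta$ edges are deleted, and each deletion destroys fewer than $\rho\Delta^{j-1}$ cycles of length $j+1$. Hence
\begin{equation}\label{eq:lost}
\text{$I$ has at most $n\rho\Delta^j$ lost cycles of length $j+1$, for each $2\le j<g$.}
\end{equation}

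\begin{theorem}\label{thm:tech}
Fix $0<\delta'<\delta$ and let $m_0=\Theta(nk)$. The following holds for all large enough $A$ and every $\rho$ satisfying~\eqref{eq:rho}. If $e_{I^*}\ge m_0$ for every $\delta'$-seed $I$, then
\[
-\log\Pr\big(\UT(\delta)\big)\ge(1-o(1))\,m_0\log(1/p).
\]
\end{theorem}

The first two lemmas below are the analogues for spanning graphs of lemmas in~\cite{HMS}; the second goes back to the moment argument of~\cite{JOR}. The first supplies the matching bounds in our applications.

\begin{lemma}\label{lem:plant}
If $R(I)\ge2e^{\delta n}$, then $\Pr(\UT(\delta))\ge p^{e_I+e_H}$.
\end{lemma}

\begin{proof}
Since $X\le p^{-e_H}\Ex[X]$ always, $R(I)\le e^{\delta n}+p^{-e_H}\Pr(\UT(\delta)\mid I\subseteq G_{n,p})$. The conditional probability is therefore at least $p^{e_H}$.
\end{proof}

Note that $e_H=O(n)=o(nk)$, so the factor $p^{e_H}$ is negligible on the scale of Theorem~\ref{thm:tech}.

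\begin{lemma}\label{lem:moment}
Let $0<\delta'<\delta$ and $\ell=\lfloor\Delta/d\rfloor$. The probability that $\UT(\delta)$ holds and $G_{n,p}$ contains no $\delta'$-seed is at most $e^{-(\delta-\delta')\ell n}$.
\end{lemma}

\begin{proof}
Call a sequence $H_1,\dotsc,H_i$ of copies of $H$ in $K_n$ \emph{tame} if none of the unions $H_1\cup\dotsb\cup H_j$ with $j\le i$ is a $\delta'$-seed. Let $S_i$ be the expected number of tame sequences of length $i$ in $G_{n,p}$, so that $S_0=1$. If $i<\ell$, then the union $I$ of a tame sequence of length $i$ has maximum degree at most $\Delta$, and so $R(I)<e^{\delta'n}$. Summing over all copies $H'$ of $H$ gives
\[
\sum_{H'}\Pr(I\cup H'\subseteq G_{n,p})=p^{e_I}R(I)\,\Ex[X].
\]
Thus $S_{i+1}\le e^{\delta'n}\Ex[X]\,S_i$. If $G_{n,p}$ contains no $\delta'$-seed, then all $X^\ell$ sequences of $\ell$ copies in it are tame. The lemma follows from Markov's inequality.
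\end{proof}

Our cores may have linearly many vertices. We count them by showing that a sparse sample of the edges almost determines the others.

\begin{lemma}\label{lem:count}
Fix $c>0$. Uniformly in $m\ge cnk$, there are at most $p^{-o(m)}$ cores with $m$ edges.
\end{lemma}

\begin{proof}
Fix a small $q>0$. For a graph $I'$ of maximum degree at most $\Delta$, let $P(I')$ be the set of pairs that, for some $2\le j<g$, are joined by at least $q^j\rho\Delta^{j-1}/2$ paths of length $j$ in $I'$. There are at most $n\Delta^j$ paths of length $j$ in $I'$, so~\eqref{eq:rho} gives
\[
|P(I')|\le 2g\,q^{-g}n\Delta/\rho\le m\,p^{-o(1)}.
\]

Let $I$ be a core with $m$ edges, and form $I'$ by keeping each edge independently with probability $q$. Given $uv\in I$, choose $j$ such that $I$ has $M\ge\rho\Delta^{j-1}$ paths of length $j$ from $u$ to $v$. Two such paths that share an edge also share an internal vertex, and each path shares an internal vertex with at most $j^2\Delta^{j-2}$ of them. The number of these paths that survive in $I'$ thus has mean $q^jM$ and variance at most $j^2\Delta^{j-2}M$. By Chebyshev's inequality,
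\[
\Pr\big(uv\notin P(I')\big)\le\frac{4g^2}{q^{2g}\rho\Delta}=o(1).
\]
Hence some choice of $I'$ satisfies $e_{I'}+|I\setminus P(I')|\le2qm$.

The core $I$ is determined by $I'$, by $I\setminus P(I')$, and by a set of at most $m$ elements of $P(I')$. Since $n^2/m\le p^{-\gamma}/c$, each of the first two sets can be chosen in at most $(en^2/2qm)^{2qm}\le p^{-3\gamma qm}$ ways. The third can be chosen in at most $p^{-o(m)}$ ways. As $q$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
A graph that contains a $\delta'$-seed contains a core with at least $m_0$ edges. By Lemmas~\ref{lem:moment} and~\ref{lem:count},
\[
\Pr\big(\UT(\delta)\big)\le e^{-(\delta-\delta')\lfloor\Delta/d\rfloor n}+\sum_{m\ge m_0}p^{(1-o(1))m}.
\]
The first term is at most $p^{m_0}$ when $A$ is large enough.
\end{proof}

\section{Counting embeddings of large graphs}\label{sec:embed}

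We now estimate the terms of~\eqref{eq:R} up to a factor of $e^{o(n)}$. We keep the notation $k$, $\lambda$, $\Delta$ of Section~\ref{sec:method}, fix $r\in\{3,4,\dotsc\}\cup\{\infty\}$, and put $\alpha=1-1/r$.

\subsection{The rate function}

Let $\chi(\theta)=h(\theta)+2\alpha\theta\log\theta$. Expanding the definitions gives
\begin{equation}\label{eq:psichi}
\psi_r(\beta,x,y)=x\,\chi(y/x)+\alpha y\log(\beta/y)+\alpha(1-y)\log(1-y).
\end{equation}
Let $\hat\chi(y)$ and $\hat\psi(\beta,y)$ be the maxima of $x\chi(y/x)$ and $\psi_r(\beta,x,y)$ over $x\in[y,1]$, with $\hat\chi(0)=\hat\psi(\beta,0)=0$.

\begin{lemma}\label{lem:rate}
The function $\hat\chi$ is concave and $\hat\chi\ge\chi$. The function $\varphi_r$ is positive, continuous, and given by~\eqref{eq:explicit}. If $\beta>2\varphi_r(\delta)$, then $\psi_r(\beta,x,y)>\delta$ for some $0<y<x\le1$.
\end{lemma}

\begin{proof}
The function $D(\theta)=\theta\chi'(\theta)-\chi(\theta)=2\alpha\theta+\log(1-\theta)$ is strictly concave and vanishes at $0$ and $\theta_*$. So $\chi(\theta)/\theta$ increases up to $\theta_*$ and then decreases, and the best $x$ is $\min\{1,y/\theta_*\}$. Hence $\hat\chi(y)=y\chi'(\theta_*)$ on $[0,\theta_*]$ and $\hat\chi=\chi$ on $[\theta_*,1]$. On the latter interval $\theta\chi''=D'<0$, which proves the first assertion.

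For $y\in(0,1]$, let $\beta(y)$ solve $\hat\psi(\beta,y)=\delta$. This function is continuous and tends to infinity as $y\to0$, and its minimum is $2\varphi_r(\delta)$. Since $\log\beta(y)$ is affine in $\delta$, the function $\log\varphi_r$ is concave and hence continuous. If $\beta>2\varphi_r(\delta)$, then $\beta>\beta(y)$ for some $y<1$, and $x=\min\{1,y/\theta_*\}$ gives the last assertion.

It remains to prove~\eqref{eq:explicit}. The maximum over $y$ of $\psi_r(\beta,1,y)=(1-\alpha)h(y)+\alpha y\log\beta$ is $r^{-1}\log(1+\beta^{r-1})$, or $\max\{0,\log\beta\}$ if $r=\infty$. So the minimum of $\beta(y)$ is at most $(e^{r\delta}-1)^{1/(r-1)}$, with equality if it is attained at some $y\ge\theta_*$. Now put $c=e^{2\theta_*}\theta_*^{1/\alpha-2}$, so that $\chi'(\theta_*)=\alpha(2-\log c)$. For $y\le\theta_*$,
\[
\log\beta(y)=\log(cy)-2+\frac{\delta/\alpha-(1-y)\log(1-y)}{y},
\qquad
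\frac{d}{dy}\log\beta(y)=\frac{2y+\log(1-y)-\delta/\alpha}{y^2}.
\]
The last numerator increases up to $y=1/2$ and then decreases. The only possible local minimum in $(0,\theta_*)$ is therefore $y_\delta$, and $\beta(y_\delta)=c\,y_\delta(1-y_\delta)$.
\end{proof}

\subsection{Embeddings into disjoint cliques}

Given constants $\beta>0$ and $x\in(0,1]$, let $I(\beta,x)$ consist of $t=\lfloor xn/z\rfloor$ disjoint cliques of order $z=\lceil\beta k/x\rceil$. It has at most $\beta nk/2$ edges.

\begin{lemma}\label{lem:cliques}
Fix $0<y<x$. Let $J$ be a subgraph of $H$ with $(y+o(1))n$ vertices, whose components have at most $L=o(k)$ vertices. Then
\[
\Pr\big(\sigma(J)\subseteq I(\beta,x)\big)\ge\Big(\frac{\beta k}{x^2n}\Big)^{\rk J}\exp\Big(\big(xh(y/x)-h(y)-o(1)\big)n\Big).
\]
\end{lemma}

\begin{proof}
Put $n'=t(z-L)=(x-o(1))n$. We place the components of $J$ one at a time, each inside a single clique. Suppose that $i$ vertices have been placed, that the $j$th clique has $z_j$ free vertices, and that the next component has $b$ vertices. By convexity, the number of ways to place it is
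\[
\sum_j(z_j)_b\ge\sum_j\max\{z_j-L,0\}^b\ge t\,(z-L-i/t)^b\ge t^{1-b}(n'-i)_b.
\]
Thus the probability is at least $t^{-\rk J}\binom{n'}{v_J}/\binom{n}{v_J}$. Now use $t\le x^2n/(\beta k)$ and Stirling's formula.
\end{proof}

\subsection{Embeddings into arbitrary graphs}

We show next that no other graph with as many edges does better. The result is a relative of Br\'egman's inequality. Lee~\cite{Lee} recently bounded the number of $F$-factors of a graph in terms of its degrees or its number of edges. We need to count partial embeddings too, as well as embeddings of graphs with large components. The first step uses a random ordering, as in Radhakrishnan's proof of Br\'egman's inequality~\cite{Rad} and the work of Linial and Luria~\cite{LL}.

\begin{lemma}\label{lem:tiling}
Let $\cT$ be a rooted forest on $V(H)$ whose trees have at most $L$ vertices, and write $a^-$ for the parent of $a$. Suppose that the vectors $q_a$, one for each root $a$, and the rows of a matrix $K$ are indexed by $[n]$, have entries in $[0,\kappa]$, and sum to at most $1$. Define
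\[
q(\sigma)=\prod_{a\text{ a root}}q_a(\sigma(a))\prod_{a\text{ not a root}}K\big(\sigma(a^-),\sigma(a)\big).
\]
Then the sum of $q(\sigma)$ over all bijections is at most $\exp\big(n\int_0^1\log(\tau+\kappa L)\,d\tau\big)$.
\end{lemma}

\begin{proof}
Give the trees independent uniform labels in $[0,1]$. List the trees in decreasing order of labels and, within each tree, list parents before their children. Consider the following experiment. For each vertex $a$ in turn, choose $\sigma(a)$ among the unused elements of $[n]$, with probability proportional to $q_a$ or to $K(\sigma(a^-),\cdot)$. Let $m_a(\sigma)$ be the total weight of the unused elements at that step, and abort if it is zero. A bijection with $q(\sigma)>0$ is produced with probability $q(\sigma)/\prod_am_a(\sigma)$. Hence, for every labelling,
\[
\sum_{\sigma\colon q(\sigma)>0}\frac{q(\sigma)}{\prod_am_a(\sigma)}\le1.
\]
Now fix $\sigma$ and $a$, and condition on the label $\tau$ of the tree containing $a$. The image of this tree has weight at most $\kappa L$, and every other element of $[n]$ is unused with probability $\tau$. So $m_a(\sigma)$ has conditional mean at most $\tau+\kappa L$. By Jensen's inequality, applied twice,
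\[
\Ex\Big[\prod_am_a(\sigma)^{-1}\Big]\ge\exp\Big(-\sum_a\Ex[\log m_a(\sigma)]\Big)\ge\exp\Big(-n\int_0^1\log(\tau+\kappa L)\,d\tau\Big).
\]
Averaging the first inequality over the labels completes the proof.
\end{proof}

\begin{lemma}\label{lem:embed}
Fix $\eta\in(0,1)$. Let $W\colon E(K_n)\to[0,1]$ have total weight $\beta nk/2$ and weighted degrees at most $\Delta$. Let $J$ be a subgraph of $H$ with vertex set $U$, where $|U|=yn$, whose components have at most $L=o(k)$ vertices. Let $\cT$ be a random rooted forest in $J$ with vertex set $U$. Write $s_a$ for the probability that $a$ is a root and $c_a$ for its expected number of children, and suppose that
\begin{equation}\label{eq:even}
\sum_{a\in U}\big(|s_a-(1-\alpha)|+|c_a-\alpha|\big)=o(n/\log\lambda).
\end{equation}
Then
\[
\Ex\Big[\prod_{e\in J}W(\sigma(e))\Big]\le\Big(\frac kn\Big)^{\Ex[e_\cT]}\exp\Big(\big(\hat\psi(\beta+\eta,y)-(1-\alpha)h(y)+3\eta\big)n\Big).
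\]
How large $n$ must be does not depend on $W$, and depends on $J$ only through the two $o(\cdot)$ bounds.
\end{lemma}

\begin{proof}
Let $Z=\sum_\sigma\prod_{e\in J}W(\sigma(e))$. We may assume that $Z>0$ and $y>0$. Let $\nu$ be the distribution that gives each $\sigma$ probability proportional to its term in $Z$. Put
\[
\theta_v=\nu\big(v\in\sigma(U)\big)\qquad\text{and}\qquad\omega_v=\eta+\frac1k\sum_uW(uv).
\]
The $\theta_v$ have average $y$ and the $\omega_v$ have average $\beta+\eta$.

Fix an outcome of $\cT$ and extend it to $V(H)$ by making every vertex outside $U$ a root. For a root $a\in U$, a root $a'\notin U$, and $u,v\in[n]$, define
\[
q_a(v)=\frac{\theta_v+\eta}{(y+\eta)n},\qquad q_{a'}(v)=\frac{1-\theta_v+\eta}{(1-y+\eta)n},\qquad K(u,v)=\frac{W(uv)}{k\omega_u},
\]
with $K(u,u)=0$. These entries are at most $2/(\eta k)=o(1/L)$. By Jensen's inequality and Lemma~\ref{lem:tiling},
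\[
\Ex_\nu\Big[\log\frac{q(\sigma)}{\nu(\sigma)}\Big]\le\log\sum_\sigma q(\sigma)\le-n+o(n).
\]
As $W\le1$, the product of $W(\sigma(e))$ over $\cT$ is at least the product over $J$. We cancel these two products in $q(\sigma)/\nu(\sigma)$, average over $\cT$, and use $n!\ge(n/e)^n$. This gives
\begin{multline*}
\log\frac{Z}{n!}\le\Ex[e_\cT]\log\frac kn+\sum_{a\in U}\Ex_\nu\Big[s_a\log\frac{y+\eta}{\theta_{\sigma(a)}+\eta}+c_a\log\omega_{\sigma(a)}\Big]\\
+\sum_{a\notin U}\Ex_\nu\Big[\log\frac{1-y+\eta}{1-\theta_{\sigma(a)}+\eta}\Big]+o(n).
\end{multline*}
All logarithms inside the sums are $O(\log\lambda)$. By~\eqref{eq:even}, we may therefore replace $s_a$ by $1-\alpha$ and $c_a$ by $\alpha$ at a cost of $o(n)$. The two sums then become
\[
\sum_{v\in[n]}\Big((1-\alpha)\theta_v\log\frac{y+\eta}{\theta_v+\eta}+\alpha\theta_v\log\omega_v+(1-\theta_v)\log\frac{1-y+\eta}{1-\theta_v+\eta}\Big).
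\]
Drop $\eta$ from the denominators and use $y\log(y+\eta)\le y\log y+\eta$, and likewise for $1-y$. The last sum is at most
\[
\sum_v\chi(\theta_v)+\alpha\sum_v\theta_v\log\frac{\omega_v}{\theta_v}+\big((1-\alpha)y\log y+(1-y)\log(1-y)+2\eta\big)n.
\]
Here $\sum_v\chi(\theta_v)\le\hat\chi(y)n$ by Lemma~\ref{lem:rate}, and $\sum_v\theta_v\log(\omega_v/\theta_v)\le yn\log\big((\beta+\eta)/y\big)$ by Jensen's inequality. The lemma now follows from~\eqref{eq:psichi}.
\end{proof}

To construct the random forests, we use a theorem of Edmonds~\cite{Edm}: a nonnegative vector $(x_e)$ indexed by the edges of a graph is a convex combination of indicator vectors of forests if and only if, for every nonempty vertex set $B$, the edges inside $B$ have total weight at most $|B|-1$.

\section{Factors in random graphs}\label{sec:factors}

Let $F$ be a connected graph with $r$ vertices that contains a cycle, so that $\gamma=m_1(F)>1$. Let $H$ be the $F$-factor and put $N=n/r$ and $g=r$. We assume that $k\gg(\log n)^{r-2}$, or that $F=K_r$ and $k\gg(\log n)^{1/(r-2)}$.

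Every $J\subseteq F$ satisfies $e_J\le\gamma\rk J$. Call a nonempty $J$ \emph{tight} if equality holds. Every edge of a tight $J$ lies on a cycle of $J$, since deleting a bridge would lower $e_J$ by $1$ and $\gamma\rk J$ by $\gamma$. If $F$ is strictly $1$-balanced, then $F$ is its only tight subgraph.

\subsection{Perturbing the weights}

For a nonnegative function $f$ on the injections $\phi\colon V(F)\to[n]$, let $\|f\|=\sum_\phi f(\phi)$. Let $Z(f)$ be the sum of $f(\phi_1)\dotsm f(\phi_N)$ over all sequences of $N$ injections with disjoint images. Then $Z(1)=n!$ and
\[
R(I)=Z(f_I)/n!,\qquad\text{where}\quad f_I(\phi)=p^{-|\phi(F)\cap I|}.
\]

\begin{lemma}\label{lem:perturb}
If $f\ge1$ and $b\ge0$, then $Z(f+b)\le Z(f)\exp\big(\|b\|^{1/r}\big)$.
\end{lemma}

\begin{proof}
For a set $S$ of $rj$ vertices, let $Z_S$ be the analogue of $Z(f)$ for sequences of $N-j$ injections whose images partition $[n]\setminus S$. Considering only the sequences in which $S$ is a union of $j$ images, and using $f\ge1$, we see that $Z(f)\ge\binom Nj(rj)!\,Z_S$. Now expand the products in $Z(f+b)$ according to the $j$ positions at which $b$ is chosen:
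\[
Z(f+b)\le\sum_j\binom Nj\|b\|^j\max_{|S|=rj}Z_S\le Z(f)\sum_j\frac{\|b\|^j}{(rj)!}\le Z(f)\exp\big(\|b\|^{1/r}\big).\qedhere
\]
\end{proof}

If $I$ has maximum degree at most $\Delta$, then at most $n^{r-\rk J}\Delta^{\rk J}$ injections map $J$ into $I$. Since $k/n=p^\gamma$, every nonempty $J\subseteq F$ that is not tight satisfies
\begin{equation}\label{eq:loose}
p^{-e_J}\big|\{\phi:\phi(J)\subseteq I\}\big|\le\lambda^{\rk J}p^{\gamma\rk J-e_J}n^r=o(n^r).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{claim}\label{cl:order}
For every fixed $\delta>0$, we have $\Phi(\delta)=\Theta\big(nk\log(1/p)\big)$.
\end{claim}

\begin{proof}
Let $J\subseteq H$ consist of a connected tight subgraph in each of $\lfloor N/2\rfloor$ components of $H$. By~\eqref{eq:R} and Lemma~\ref{lem:cliques} with $x=1$, we have $R(I(\beta,1))\ge\beta^{\rk J}e^{-o(n)}$. This exceeds $e^{\delta n}$ for a large constant $\beta$, which gives the upper bound.

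For the lower bound, let $I$ be any graph and let $\eta\in(0,1)$. Put $w_v=1$ if $\deg_Iv\le\eta k$ and $w_v=(\eta k/\deg_Iv)^r$ otherwise. Then
\begin{equation}\label{eq:gauge}
w_v(\deg_Iv)^i\le(\eta k)^i\quad\text{for }0\le i\le r,\qquad\text{and}\qquad\prod_vw_v\ge\exp\Big(-\frac{2re_I}{\eta k}\Big).
\end{equation}
With $w(\phi)=\prod_aw_{\phi(a)}$, we have $f_Iw\le1+b$, where
\[
b(\phi)=w(\phi)\sum_{\varnothing\ne J\subseteq F}p^{-e_J}\one[\phi(J)\subseteq I].
\]
Embed each $J$ along a rooted maximal forest and sum over the images of the vertices, starting from the leaves. By~\eqref{eq:gauge}, the graph $J$ contributes at most $p^{-e_J}n^{r-\rk J}(\eta k)^{\rk J}\le\eta n^r$ to $\|b\|$. Since $Z(f_Iw)=Z(f_I)\prod_vw_v$, Lemma~\ref{lem:perturb} yields
\[
\log R(I)\le(2^{e_F}\eta)^{1/r}n+\frac{2re_I}{\eta k}.
\]
Choose $\eta$ so that the first term is at most $\delta n/2$. Then $R(I)\ge e^{\delta n}$ forces $e_I\ge\delta\eta nk/(4r)$.
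\end{proof}

\begin{claim}\label{cl:prune}
For all fixed $\eps,A>0$, there is a $\rho$ satisfying~\eqref{eq:rho} such that $R(I^*)\ge e^{-\eps n}R(I)$ for every $I$ with maximum degree at most $\Delta$.
\end{claim}

\begin{proof}
Let $b=f_I-f_{I^*}$. By Lemma~\ref{lem:perturb}, it suffices to ensure that $\|b\|\le(\eps n)^r$. We have
\[
0\le b(\phi)\le\sum_{J\subseteq F}p^{-e_J}\one[\phi(J)\subseteq I\text{ and }\phi(J)\not\subseteq I^*].
\]
The graphs $J$ that are not tight contribute $o(n^r)$ by~\eqref{eq:loose}. If $J$ is tight and its indicator is $1$, then $\phi$ maps some cycle of $J$ to a lost cycle. Embedding that cycle first and using~\eqref{eq:lost}, we find that there are $O(\rho\,n^{r-\rk J}\Delta^{\rk J})$ such $\phi$. Hence $\|b\|\le O(\rho\lambda^{r-1}n^r)+o(n^r)$, where the implicit constant depends only on $F$. We take $\rho=c\lambda^{-(r-1)}$ for a small constant $c$. Then $\rho\Delta=ck\lambda^{-(r-2)}$, which tends to infinity if $k\gg(\log n)^{r-2}$, because $\lambda=O(\log n)$.

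When $F=K_r$, we can do better. At the time of its deletion, an edge has fewer than $\rho\Delta$ common neighbours. So at most $n\Delta(\rho\Delta)^{r-2}$ copies of $K_r$ in $I$ are not contained in $I^*$, and $\|b\|\le r!\,\rho^{r-2}\lambda^{r-1}n^r+o(n^r)$. We take $\rho=c\lambda^{-(r-1)/(r-2)}$. Then $\rho\Delta=ck\lambda^{-1/(r-2)}\to\infty$.
\end{proof}

Lemma~\ref{lem:plant} and Claim~\ref{cl:order} give
\[
-\log\Pr\big(\UT(\delta)\big)\le\Phi(\delta+\eps)+e_H\log(1/p)\le(1+\eps)\Phi(\delta+\eps).
\]
For the other inequality, apply Claim~\ref{cl:prune} with $\eps/2$. Every $(\delta-\eps/2)$-seed $I$ then satisfies $R(I^*)\ge e^{(\delta-\eps)n}$. So Theorem~\ref{thm:tech} applies with $m_0=\Phi(\delta-\eps)/\log(1/p)$, which is $\Theta(nk)$ by Claim~\ref{cl:order}.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Now $F$ is strictly $1$-balanced. Any union $J$ of $j$ components of $H$ satisfies $\rk J=(r-1)j=\alpha v_J$ and $p^{e_J}=(k/n)^{\rk J}$.

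Let $\beta>2\varphi_r(\delta)$ and take $x$ and $y$ from Lemma~\ref{lem:rate}. In~\eqref{eq:R}, keep only the unions of $\lfloor yN\rfloor$ components, of which there are $e^{((1-\alpha)h(y)+o(1))n}$. Lemma~\ref{lem:cliques} gives
\[
R\big(I(\beta,x)\big)\ge\exp\big((\psi_r(\beta,x,y)-o(1))n\big)\ge2e^{\delta n}.
\]
By Lemma~\ref{lem:plant}, $-\log\Pr(\UT(\delta))\le(\beta/2+o(1))\,nk\log(1/p)$. This proves one half of the theorem.

For the other half, we first find a random spanning tree of $F$ in which every vertex has expected degree $2\alpha$. If $F$ is Hamiltonian, delete a uniformly random edge from a Hamilton cycle. If $F$ is regular, Edmonds's theorem provides a random forest that contains each edge with probability $1/\gamma$. It has $e_F/\gamma=r-1$ edges on average, so it is always a spanning tree, and its expected degrees are all equal. In both cases, we root the tree at an independent, uniformly random vertex. Each vertex is then the root with probability $1-\alpha$ and has $2\alpha-\alpha=\alpha$ children on average.

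Fix a small $\eps>0$ and take $\rho$ from Claim~\ref{cl:prune}. Let $I$ be a $(\delta-\eps)$-seed and put $\beta=2e_{I^*}/(nk)$. Define $f(\phi)=1+p^{-e_F}\one[\phi(F)\subseteq I^*]$. By~\eqref{eq:loose}, we have $f_{I^*}\le f+b$ for some $b\ge0$ with $\|b\|=o(n^r)$. Lemma~\ref{lem:perturb} therefore gives
\[
e^{(\delta-2\eps)n}\le R(I^*)\le e^{o(n)}\,\frac{Z(f)}{n!}=e^{o(n)}\sum_{j=0}^N\binom Njp^{-je_F}\,\Pr\big(\sigma(J_j)\subseteq I^*\big),
\]
where $J_j$ is a union of $j$ components of $H$. Apply Lemma~\ref{lem:embed} to $J_j$, with $W$ the indicator of $I^*$, with $\eta=\eps$, and with the above random tree in each component. The sum in~\eqref{eq:even} is zero. With $y=j/N$, we have $\binom Nj\le e^{(1-\alpha)h(y)n}$, so the $j$th term is at most $\exp\big((\hat\psi(\beta+\eps,y)+3\eps)n\big)$. Hence $\hat\psi(\beta+\eps,y)\ge\delta-6\eps$ for some $y$, and
\[
e_{I^*}\ge\big(\varphi_r(\delta-6\eps)-\eps\big)nk.
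\]
Theorem~\ref{thm:tech} and the continuity of $\varphi_r$ complete the proof.\qed

\section{Extensions to connected graphs}\label{sec:connected}

We now prove Theorem~\ref{thm:connected}. Here $\gamma=d/2$, $r=\infty$, and $\alpha=1$. Put $L=(\log n)^{2g}$, which is $o(k)$. By~\ref{H3}, there is a set $S$ of at most $gn/(\log n)^2$ edges such that all components of $H'=H\setminus S$ have at most $L$ vertices. Note that $p^{|S|}=e^{-o(n)}$. By~\ref{H2}, the graph $H'$ has at most $|S|=o(n)$ components.

\subsection{Planting cliques}

Let $\beta>2\varphi_\infty(\delta)$ and take $x$ and $y$ from Lemma~\ref{lem:rate}. Let $J$ be a union of components of $H'$ with $(y+o(1))n$ vertices in total. Then $\rk J=(y+o(1))n$ and $e_J\ge\gamma v_J-|S|\ge\gamma\rk J-|S|$. The single term of~\eqref{eq:R} that corresponds to $J$ shows, by Lemma~\ref{lem:cliques}, that
\[
R\big(I(\beta,x)\big)\ge\exp\big((\psi_\infty(\beta,x,y)-o(1))n\big)\ge2e^{\delta n}.
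\]
Lemma~\ref{lem:plant} gives $-\log\Pr(\UT(\delta))\le(\beta/2+o(1))\,nk\log(1/p)$.

\subsection{Every seed has a large core}

Put $\Lambda=\log\log(1/p)$, so that $\log\lambda=(1+o(1))\Lambda$, and let
\[
\rho=e^{-\Lambda^3},\qquad\xi=\big(\log(1/p)\big)^{-1/2},\qquad\zeta=\Lambda^{-3/2}.
\]
Our assumption on $p$ gives $\rho k\ge1$, so~\eqref{eq:rho} holds. Fix a small $\eps>0$ and let $I$ be a $(\delta-\eps)$-seed.

In this subsection, graphs $J\subseteq H'$ have no isolated vertices. Define
\[
\partial J=\sum_{a\in V(J)}(d-\deg_Ja)=dv_J-2e_J.
\]
By~\ref{H2}, each component of $J$ contributes at least $d+1$ to $\partial J$. If $J$ has $c$ components, it follows that
\begin{equation}\label{eq:slack}
\gamma\rk J-e_J=\frac{\partial J-dc}{2}\ge\frac{\partial J}{2d+2}.
\end{equation}
For a bijection $\sigma$, let $J_\sigma$ consist of the edges of $H'$ that $\sigma$ maps into $I$, and give $\sigma$ the \emph{mass} $p^{-e_{J_\sigma}}/n!$. The total mass is at least $p^{|S|}R(I)\ge e^{(\delta-\eps-o(1))n}$. We discard two sets of bijections.

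\begin{claim}\label{cl:boundary}
The bijections with $\partial J_\sigma>\xi n$ have total mass at most $1$.
\end{claim}

\begin{proof}
At most $n^{n-\rk J}\Delta^{\rk J}$ bijections map a given $J$ into $I$. So those with $J_\sigma=J$ have mass at most
\begin{equation}\label{eq:crude}
p^{-e_J}\,\frac{n^{n-\rk J}\Delta^{\rk J}}{n!}\le(e\lambda)^np^{\gamma\rk J-e_J}.
\end{equation}
There are at most $2^{dn/2}$ choices of $J$. The claim follows from~\eqref{eq:slack}, as $\xi\log(1/p)\gg\log\lambda$.
\end{proof}

\begin{claim}\label{cl:bad}
The bijections with $\partial J_\sigma\le\xi n$ that map more than $\zeta n$ edges of $J_\sigma$ outside $I^*$ have total mass at most $1$.
\end{claim}

\begin{proof}
Call a vertex of $I$ \emph{heavy} if, for some $2\le j<g$, it lies on more than $\sqrt\rho\,\Delta^j$ lost cycles of length $j+1$. By~\eqref{eq:lost}, there are at most $g^2\sqrt\rho\,n$ heavy vertices. Using~\ref{H1}, fix for every edge $e$ of $H$ a cycle $C_e$ of length at most $g$ through $e$. Each vertex of $H$ lies on $C_e$ for $O(1)$ edges $e$.

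Let $\sigma$ be as in the claim. If $e\in J_\sigma$ and $C_e\not\subseteq J_\sigma$, then $C_e$ contains a vertex of $J_\sigma$ whose degree in $J_\sigma$ is less than $d$. This happens for $O(\xi n)$ edges $e$. The cycle $\sigma(C_e)$ contains a heavy vertex for $O(\sqrt\rho\,n)$ edges $e$. Both quantities are $o(\zeta n)$. Consequently, for a constant $c>0$, we can choose $b=\lceil c\zeta n\rceil$ vertex-disjoint cycles $C_e\subseteq J_\sigma$ whose images are lost cycles without heavy vertices.

There are at most $2^{dn}$ choices for $J_\sigma$ and these $b$ cycles. Given them, we count the bijections by exploring each component of $J_\sigma$ from one of its vertices. Whenever the exploration first reaches a chosen cycle, of length $j+1$ say, we place all its remaining vertices at once. This can be done in at most $2\sqrt\rho\,\Delta^j$ ways, rather than $\Delta^j$. The bound~\eqref{eq:crude} thus improves by a factor of $(2\sqrt\rho)^b$, and the total mass is at most $2^{dn}(e\lambda)^n(2\sqrt\rho)^b$. This is at most $1$, since $\zeta\log(1/\rho)=\Lambda^{3/2}\gg\log\lambda$.
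\end{proof}

Define $W$ to be $1$ on $I^*$, to be $\lambda^{-2}$ on $I\setminus I^*$, and to be $0$ elsewhere. Its total weight is $\beta nk/2$, where $\beta\le2e_{I^*}/(nk)+1/\lambda$. Every bijection that has not been discarded satisfies $\prod_{e\in J_\sigma}W(\sigma(e))\ge\lambda^{-2\zeta n}=e^{-o(n)}$. Therefore
\begin{equation}\label{eq:remaining}
e^{(\delta-\eps-o(1))n}\le\sum_{J\subseteq H'\colon\partial J\le\xi n}p^{-e_J}\,\Ex\Big[\prod_{e\in J}W(\sigma(e))\Big].
\end{equation}

This sum has only $e^{o(n)}$ terms. Indeed, consider the set of the $\partial J$ pairs $(a,e)$ in which $a\in V(J)$ and $e$ is an edge of $H\setminus J$ at $a$. Every component of $J$ contains the vertex of such a pair, and the pairs tell us which edges at a vertex of $J$ belong to $J$. So they determine $J$, and they form a set of at most $\xi n$ of the $dn$ incident pairs of $H$.

Fix a graph $J$ in the sum. By~\ref{H2}, a set $B$ of at most $L$ vertices spans at most $d(|B|-1)/2$ edges. Edmonds's theorem, applied to each component, thus provides a random forest $\cT\subseteq J$ that contains each edge with probability $2/d$. We give it the vertex set $V(J)$ and root its trees arbitrarily. Then $\Ex[e_\cT]=2e_J/d$, so $(k/n)^{\Ex[e_\cT]}=p^{e_J}$. Moreover,
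\[
\sum_{a\in V(J)}s_a=v_J-\frac{2e_J}d=\frac{\partial J}{d}\qquad\text{and}\qquad c_a=\frac{2\deg_Ja}{d}-1+s_a.
\]
Hence the sum in~\eqref{eq:even} is at most $4\,\partial J/d=O(\xi n)=o(n/\log\lambda)$. By Lemma~\ref{lem:embed} with $\eta=\eps$, the term of $J$ in~\eqref{eq:remaining} is at most $\exp\big((\hat\psi(\beta+\eps,v_J/n)+3\eps)n\big)$. It follows that $\hat\psi(\beta+\eps,y)\ge\delta-5\eps$ for some $y$, and so
\[
e_{I^*}\ge\big(\varphi_\infty(\delta-5\eps)-\eps\big)nk.
\]
Theorem~\ref{thm:tech} and the continuity of $\varphi_\infty$ complete the proof of Theorem~\ref{thm:connected}.\qed

\section{The Poisson regime}\label{sec:poisson}

In this section, we prove Theorem~\ref{thm:poisson}. A \emph{clique} now means a copy of $K_r$, and $X(\Gamma)$ and $Y(\Gamma)$ are the numbers of $K_r$-factors and of cliques in a graph $\Gamma$. Put $\gamma=r/2$, $N=n/r$, $\pi=p^{\binom r2}$, and $\mu=\binom nr\pi$. Then $n^r\pi=nk^{r-1}$, and our assumptions give
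\[
p=n^{-2/r+o(1)}\qquad\text{and}\qquad n\log n\ll\mu\ll nk\log n\ll n(\log n)^2.
\]
The event $\UT(\delta)$ is $\{X\ge z^N\Ex[X]\}$, and by Stirling's formula,
\begin{equation}\label{eq:mean}
\Ex[X]=e^{o(n)}(\mu e^{-r})^N/N!.
\end{equation}

\subsection{Sprinkling cliques}

Fix $z<z_1<z_2$. Let $\cS$ contain each $r$-set independently with probability $(z_1-1)\pi$. Let $G'$ be obtained from an independent copy of $G_{n,p}$ by adding a clique on every member of $\cS$. Conditioning on $\cS$, we see that every graph $\Gamma$ with $Y=Y(\Gamma)\le z_2\mu$ satisfies
\begin{equation}\label{eq:ratio}
\frac{\Pr(G'=\Gamma)}{\Pr(G_{n,p}=\Gamma)}\le\sum_{j}\binom Yj(z_1-1)^j\big(1-(z_1-1)\pi\big)^{\binom nr-Y}\le e^{(z_2\log z_1-z_1+1+o(1))\mu}.
\end{equation}

\begin{claim}\label{cl:few}
For every fixed $K_r$-factor $M$, we have $\Ex[Y(G'\cup M)]\le(z_1+o(1))\mu$.
\end{claim}

\begin{proof}
Fix an $r$-set $T$. For $B\subseteq T$ with $2\le|B|=b<r$, the probability that some member of $\cS$ meets $T$ in exactly $B$ is at most
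\[
z_1n^{r-b}\pi=z_1\,p^{\binom b2}\big(kp^{(b-1)/2}\big)^{r-b}=o\big(p^{\binom b2}\big).
\]
These events are independent for distinct $B$. Summing over the possible families of such sets $B$, we find that any $m$ given pairs in $T$ are all edges of $G'$ with probability at most $(z_1-1)\pi+(1+o(1))p^m$.

The sets $T$ that span no edge of $M$ thus contribute at most $(z_1+o(1))\mu$. For a nonempty $J\subseteq K_r$, there are $O(n^{r-\rk J})$ sets $T$ on which $M$ induces a copy of $J$, and each is a clique of $G'\cup M$ with probability $O(\pi p^{-e_J})$. As $p^{-e_J}\le(n/k)^{\rk J}$, they contribute $O(\mu/k)$.
\end{proof}

Let $X'$ count the $K_r$-factors of $K_n$ each of whose cliques belongs to $\cS$ or lies in $G_{n,p}$. Then $X'\le X(G')\le\pi^{-N}\Ex[X]$ and $\Ex[X']=(z_1-o(1))^N\Ex[X]$. Conditioned on the event that $X'$ counts a given factor $M$, the graph $G'$ has the law of $G'\cup M$. By Claim~\ref{cl:few} and Markov's inequality, there is a constant $c>0$ such that
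\[
\Ex\big[X'\,\one[Y(G')\le z_2\mu]\big]\ge c\,\Ex[X']\ge2z^N\Ex[X].
\]
Hence the events $X(G')\ge z^N\Ex[X]$ and $Y(G')\le z_2\mu$ hold together with probability at least $\pi^N=e^{-o(\mu)}$. Applying~\eqref{eq:ratio} and letting $z_2\to z$, we obtain
\[
-\log\Pr\big(\UT(\delta)\big)\le(z\log z-z+1+o(1))\mu.
\]

\subsection{Overlapping cliques}

Let $\ell=\lceil(\log n)^3\rceil$, and let $\cU$ be the family of graphs with maximum degree at most $r\ell$ in which every edge lies in a clique. A clique of $\Gamma\in\cU$ is \emph{isolated} if it shares no edge with another clique of $\Gamma$. Let $\Gamma^+$ be the union of the cliques that are not isolated. The next claim is a cluster estimate of the kind used in the Poisson regime of~\cite{HMS}.

\begin{claim}\label{cl:clusters}
With $c=r^{-4}$, we have $\sum_{\Gamma\in\cU}p^{e_\Gamma}n^{c\,e_{\Gamma^+}}\le e^{2\mu}$.
\end{claim}

\begin{proof}
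Call $C\in\cU$ a \emph{cluster} if it has at least two cliques and its cliques form a connected family, where two cliques are adjacent when they share an edge. Every $\Gamma\in\cU$ is an edge-disjoint union of isolated cliques and clusters. So the sum is at most $\exp\big(\mu+\sum_C(pn^c)^{e_C}\big)$, and it suffices to show that $\sum_C(pn^c)^{e_C}=o(\mu)$.

We build a cluster by starting from one of its cliques and numbering the edges as they appear. At each step, we take the earliest edge that lies in a clique not contained in the current graph, call it the \emph{anchor}, and add such a clique. Suppose that $s\ge2$ cliques are used in all. The numbers of the anchors form a nondecreasing sequence in $[r^2s]$, for which there are $2^{O(s)}$ choices.

The first clique has total weight $\mu$, where a set of $m$ new edges has weight $p^m$. Each later clique meets the current graph in a nonempty proper subgraph $J$ of $K_r$, so $\gamma\rk J-e_J\ge1/2$. Given the anchor and the isomorphism type of $J$, there are $O(n^{r-1-\rk J}\ell^r)$ choices for this clique. Their total weight is
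\[
O\big(n^{r-1-\rk J}\ell^r\pi p^{-e_J}\big)=O\big(\ell^rk^rp^{1/2}\big)=n^{-1/r+o(1)}.
\]
Since $e_C\le r^2s/2$, we conclude that
\[
\sum_C(pn^c)^{e_C}\le\mu\sum_{s\ge2}n^{s/(2r^2)}\,n^{-(s-1)(1/r-o(1))}=o(\mu).\qedhere
\]
\end{proof}

Fix $1<z_0<z$ and put $\kappa_0=z_0\log z_0-z_0+1$. We show that, outside an event of probability at most $e^{-(\kappa_0-o(1))\mu}$, the graph $G=G_{n,p}$ has the following properties:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} it has $e^{O(\mu)}$ subgraphs $\Gamma\in\cU$, and each of them satisfies $e_{\Gamma^+}=O(\mu/\log n)=o(nk)$;
\item\label{P2} it has fewer than $z_0\mu$ pairwise edge-disjoint cliques.
\end{enumerate}
For~\ref{P1}, apply Markov's inequality and Claim~\ref{cl:clusters} to the sum of $n^{c\,e_{\Gamma^+}}$ over all $\Gamma\in\cU$ contained in $G$. Property~\ref{P2} is a standard disjointness bound, see~\cite{Jan90}. With $t=\lceil z_0\mu\rceil$ and $j=t-\lfloor\mu\rfloor$, the expected number of sequences of $j$ edge-disjoint cliques is at most $\mu^j$. So~\ref{P2} fails with probability at most $\mu^j/(t)_j=e^{-(\kappa_0+o(1))\mu}$.

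It remains to check that \ref{P1} and~\ref{P2} imply $X(G)<z^N\Ex[X]$, as we can then let $z_0\to z$. The union of any $\ell$ factors belongs to $\cU$. By~\ref{P1}, some $\Gamma\in\cU$ contained in $G$ satisfies $X(G)^\ell\le e^{O(\mu)}X(\Gamma)^\ell$. Since $\mu=o(\ell n)$, we have $X(G)\le e^{o(n)}X(\Gamma)$.

Choose $\eta=o(1)$ with $e_{\Gamma^+}=o(\eta nk)$ and define the weights $w_v$ as in~\eqref{eq:gauge}, with $I=\Gamma^+$. Give each clique $T$ of $\Gamma$ the weight $w(T)=\prod_{v\in T}w_v\le1$. By~\eqref{eq:gauge}, the cliques that are not isolated have total weight at most $n(\eta k)^{r-1}=o(\mu)$, and $\prod_vw_v=e^{-o(n)}$.

We now repeat the argument of Lemma~\ref{lem:tiling}, placing a whole clique at each step. Give the indices $1,\dotsc,N$ independent uniform labels. For an ordered factor $(T_1,\dotsc,T_N)$ of $\Gamma$, let $m_i$ be the total weight of the cliques of $\Gamma$ that are disjoint from all $T_j$ whose labels exceed that of $i$. As before, for every labelling, the sum of $\prod_iw(T_i)/m_i$ over all ordered factors is at most $1$.

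Fix an ordered factor and condition on the label $\tau$ of $i$. An isolated clique either is one of $T_1,\dotsc,T_N$ or meets $r$ of them. At most $r^2\ell$ isolated cliques meet $T_i$. Every isolated clique that meets $r$ of the $T_j$ and misses $T_i$ is counted in $m_i$ with probability $\tau^r$. By~\ref{P2}, and since $N+r^2\ell=o(\mu)$, the conditional mean of $m_i$ is at most $(z_0\tau^r+o(1))\mu$. Jensen's inequality gives
\[
N!\,X(\Gamma)\prod_vw_v\le\exp\Big(N\int_0^1\log\big((z_0\tau^r+o(1))\mu\big)\,d\tau\Big)=e^{o(n)}(z_0\mu e^{-r})^N.
\]
By~\eqref{eq:mean}, $X(G)\le e^{o(n)}z_0^N\,\Ex[X]<z^N\Ex[X]$. This proves Theorem~\ref{thm:poisson}.\qed

\section{Concluding remarks}\label{sec:end}

\subsubsection*{The constant for other factors}
Theorem~\ref{thm:general} reduces the problem for every connected $F$ containing a cycle to the evaluation of $\Phi(\delta)$, which we have carried out only under the assumptions of Theorem~\ref{thm:sharp}. Regularity or Hamiltonicity was used only to find a random spanning tree whose expected degrees are all equal. We do not know which graphs should be planted when there is no such tree.

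\subsubsection*{Smaller densities}
For clique factors, the window $p^{r/2}=\Theta\big(n^{-1}(\log n)^{1/(r-2)}\big)$ remains open. The costs of sprinkling small cliques and of planting large ones have the same order there, so a combination of the two may be optimal. For the other graphs, we do not expect our lower bounds on $p$ to be best possible.

\subsubsection*{Expanders}
Condition~\ref{H3} is what allows us to distribute $H$ among many planted cliques. It would be interesting to find the order of $\log\Pr(\UT(\delta))$ when $H$ is an expander, for instance a typical $d$-regular graph.

\end{document}
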